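\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\IW}{\mathcal{IW}}
\newcommand{\SW}{\mathcal{SW}}

\begin{document}

\title{Unachieved Ideal Whitehead Graphs in $Out(F_r)$\\ via Nielsen Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Masur and Smillie classified the singularity data of pseudo-Anosov mapping classes. For fully irreducible elements of $Out(F_r)$, the corresponding data are recorded by the ideal Whitehead graph of Handel and Mosher. Pfaff proved that the star on $2r-1$ vertices is not such a graph for any $r\geq 3$, and excluded two further five-vertex graphs in rank three by computing automata. We give a short proof of her theorem that needs no automata. It rests on Nielsen reduction and on the fact that the sign changes in a sequence of signs alternate.
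\end{abstract}

\section{Introduction}

The invariant foliations of a pseudo-Anosov mapping class have finitely many singularities, whose indices are constrained by the Poincar\'e--Hopf formula. Masur and Smillie \cite{ms93} settled which of the index lists allowed by that formula occur.

In the outer automorphism group $Out(F_r)$ of the rank-$r$ free group, the part of the pseudo-Anosovs is played by the \emph{fully irreducible} elements, under which no proper nontrivial free factor has a periodic conjugacy class. Such a $\phi$ also has an index list, with sum at least $1-r$ \cite{gjll}. Handel and Mosher \cite{hm11} refined the list to the \emph{ideal Whitehead graph} $\IW(\phi)$, in which a component with $k$ vertices accounts for an entry $1-\frac k2$. Call a graph \emph{achieved in rank $r$} if it is isomorphic to $\IW(\phi)$ for some fully irreducible $\phi\in Out(F_r)$. They asked:

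\begin{qst}
Are all connected simplicial graphs on $2r-1$ vertices achieved in rank $r$?
\end{qst}

Complete graphs are achieved \cite{pII}, but Pfaff \cite{pI} showed that the answer is no. Our purpose is to give a simpler proof of her theorem. Let $\G_r$ be the star with $2r-2$ edges. The \emph{cricket} is a triangle $abc$ with two pendant edges $am$ and $an$. The \emph{bull} is a triangle $abc$ with two pendant edges $am$ and $bn$.

\begin{center}
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.4pt}]
\node[dot] (o) at (0,0) {};
\foreach \i/\j in {.7/.7,-.7/.7,.7/-.7,-.7/-.7}
  {\draw (o) -- (\i,\j) node[dot] {};}
\node at (0,-1.5) {$\G_3$};
\begin{scope}[xshift=3.8cm]
\node[dot,label=right:$a$] (a) at (0,0) {};
\node[dot,label=left:$b$] (b) at (-.7,-.7) {};
\node[dot,label=right:$c$] (c) at (.7,-.7) {};
\node[dot,label=left:$m$] (m) at (-.7,.7) {};
\node[dot,label=right:$n$] (n) at (.7,.7) {};
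\draw (m)--(a)--(b)--(c)--(a)--(n);
\node at (0,-1.5) {cricket};
\end{scope}
\begin{scope}[xshift=7.6cm]
\node[dot,label=left:$a$] (a) at (-.6,0) {};
\node[dot,label=right:$b$] (b) at (.6,0) {};
\node[dot,label=right:$c$] (c) at (0,-.7) {};
\node[dot,label=left:$m$] (m) at (-.6,.7) {};
\node[dot,label=right:$n$] (n) at (.6,.7) {};
\draw (m)--(a)--(c)--(b)--(n) (a)--(b);
\node at (0,-1.5) {bull};
\end{scope}
\end{tikzpicture}
\end{center}

\begin{mainthm}[Pfaff]\leavevmode
\begin{description}
\item[A.] The star $\G_r$ is unachieved in rank $r$, for every $r\geq 3$.
\item[B.] The star $\G_3$, the cricket, and the bull are unachieved in rank $3$.
\end{description}
\end{mainthm}

In \cite{pI} the graphs of part B are specified by a figure. Exactly eighteen of the twenty-one connected simplicial five-vertex graphs are achieved in rank three \cite[Theorem A]{pIII}, so there is only one triple for which part B can hold.

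The proof in \cite{pI} first decomposes a train track representative into proper full folds of roses. It attaches a lamination train track structure to each rose, establishes eight properties of these structures, and classifies the moves between them. Part A follows from a birecurrency condition. For part B one computes the automata formed by the moves and inspects their components. We know of no other proof of part B.

We work instead with one invariant ray and with free bases in which the ray is spelled without cancellation. In such a basis, if it is long enough, exactly two oriented loops start in the same direction, and one is an initial segment of the other. Orienting the basis then splits the vertices of $\IW(\phi)$ into two sets, and either both sets contain an edge or neither does. This \emph{Alternation Condition} (Proposition \ref{P:alt}) excludes the stars at once. For the cricket and the bull it produces a long basis element that Nielsen reduction can never shorten, which is impossible.

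Several ingredients have antecedents. Lemma \ref{L:overlap} is Nielsen reduction, proved with a Stallings fold \cite{s83}, and is the counterpart of Pfaff's decomposition into proper full folds. The Alternation Condition is a simple special case of the obstruction behind her Birecurrency Condition, and Corollary \ref{C:cut} does the job of her Irreducibility Potential Test. Cutting a ray at its returns to a point is the method of return words from symbolic dynamics; see \cite{bdd} for its use with free bases. No result of \cite{pI} is used. We quote only the standard train track theory in Fact \ref{F:tt}, from which \cite{pI} also starts.

Section \ref{S:prelim} fixes notation, Section \ref{S:bases} treats the bases, and Section \ref{S:alt} proves the Alternation Condition. The theorem is proved in Section \ref{S:main}, where we also note that the cricket has an unachieved analogue in every rank.

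\section{Preliminary definitions and notation}\label{S:prelim}

\subsection{Directions and turns}

Let $\Gamma$ be a finite connected graph with no vertex of valence one. A \emph{direction} is the germ of an oriented edge at its initial vertex, and a \emph{turn} is an unordered pair of directions at one vertex. For a nontrivial edge path $x$, we write $|x|$ for its length, $\bar x$ for its reverse, $\iota(x)$ for its initial direction, and $\tau(x)=\iota(\bar x)$. The directions $\iota(x)$ and $\tau(x)$ are the \emph{ends} of $x$. A concatenation $xy$ \emph{takes} the turn $\{\tau(x),\iota(y)\}$.

A \emph{train track map} $g\colon\Gamma\to\Gamma$ is a homotopy equivalence sending vertices to vertices such that $g^k(e)$ is a nontrivial reduced edge path for each edge $e$ and each $k\geq1$. It acts on directions. A turn is \emph{illegal} if some iterate of $g$ identifies its two directions, and \emph{legal} otherwise. The paths $g^k(e)$ take only legal turns.

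We will use the following observation.
\begin{equation}\label{E:imm}
\text{\emph{An immersion of connected graphs that is an isomorphism on $\pi_1$ is injective.}}
\end{equation}
Indeed, such a map lifts to an equivariant embedding of universal covers.

\subsection{Ideal Whitehead graphs}

The \emph{local stable Whitehead graph} $\SW(g;v)$ has the periodic directions at the vertex $v$ as its vertices. Two of them are adjacent when some $g^k(e)$ takes the turn they form.

\begin{fact}\label{F:tt}
Let $\phi\in Out(F_r)$ be fully irreducible, with index sum greater than $1-r$.
\begin{enumerate}
\item Some positive power of $\phi$ is represented by a train track map $g$ without periodic Nielsen paths; that is, $\phi$ is ageometric \textup{\cite{gjll,bf94}}.
\item For any such $g$, the graph $\IW(\phi)$ is the disjoint union of the graphs $\SW(g;v)$ over the vertices $v$ with at least three periodic directions \textup{\cite{hm11}}.
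\item Some iterate of $g$ maps each edge over every edge \textup{\cite{bh92}}.
\end{enumerate}
\end{fact}

See also \cite{mp16} for an account of (1) and (2). Nielsen paths play no further role.

\subsection{The invariant ray}

\emph{\textbf{From now on $r\geq3$, and $\phi\in Out(F_r)$ is fully irreducible with $\G=\IW(\phi)$ connected and having $2r-1$ vertices.}}

The index sum is $\frac32-r$, so Fact \ref{F:tt} applies. After passing to a power, we have a train track map $g\colon\Gamma\to\Gamma$ that maps each edge over every edge, and a fixed vertex $v$ with $\SW(g;v)=\G$. We may also assume that $g$ fixes each direction in the vertex set $V$ of $\G$.

Choose an edge $e$ with $\iota(e)\in V$. Each $g^k(e)$ is a proper initial segment of $g^{k+1}(e)$, so their union is a reduced ray $\rho$ that starts at $v$, takes only legal turns, and satisfies $g(\rho)=\rho$. Since $\rho=g^k(\rho)$ for every $k$, we have:
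\begin{description}
\item[(R1)] $\rho$ crosses each edge of $\Gamma$ infinitely often.
\item[(R2)] Any turn between directions of $V$ that $\rho$ takes is an edge of $\G$, and $\rho$ takes each edge of $\G$ infinitely often.
\end{description}

\section{Adapted bases}\label{S:bases}

We represent the elements of $\pi_1(\Gamma,v)$ by reduced edge loops at $v$. The members of a free basis $B$ are considered up to reversal, and $B^{\pm}$ is the set of the $2r$ oriented loops. Let $|B|$ be the sum of the lengths of the $r$ members. With $N$ the number of edges of $\Gamma$, call a loop or a basis \emph{long} if its length exceeds $2N$.

\begin{df}
A free basis $B$ of $\pi_1(\Gamma,v)$ is \emph{adapted} if $\rho$ is a concatenation, without cancellation,
\[
\rho=b_1b_2b_3\cdots,\qquad b_i\in B^{\pm},
\]
in which each edge of $\G$ occurs infinitely often among the \emph{junctions} $\{\tau(b_i),\iota(b_{i+1})\}$.
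\end{df}

As $\G$ has no isolated vertex, all $2r-1$ directions in $V$ appear in junctions. Hence $V\subset\iota(B^\pm)$. Moreover, every member of $B$ is used in the concatenation, since $r-1$ loops have at most $2r-2$ ends.

\begin{prop}\label{P:exist}
There is an adapted basis all of whose members are long.
\end{prop}

\begin{proof}
Cut $\rho$ at each of its visits to $v$. We claim that the pieces, up to reversal, form a basis $B_0$. For the purpose of the claim, erase the vertices of valence two.

The sum of $(\text{valence}-2)$ over all vertices is $2r-2$, and $v$ has valence at least $2r-1$. So either $\Gamma$ is a rose, and the claim is clear from (R1), or $v$ has valence $2r-1$ and there is a single other vertex $w$, of valence three.

In the second case, all nondegenerate turns at $v$ are legal because its directions are fixed. The turns at the erased vertices are legal by (R1). Since $g$ is not injective, (\ref{E:imm}) shows that there is a nondegenerate illegal turn, which must be at $w$. Let $E$ be the edge leaving $w$ in the third direction. Every turn that $\rho$ takes at $w$ contains $\iota(E)$. If $E$ were a loop, then $\rho$ would circle $E$ forever after first reaching $w$, contrary to (R1). So $E$ joins $w$ to $v$ and is a maximal tree. Each piece of $\rho$ runs exactly once over exactly one edge other than $E$. By (R1), the pieces are thus precisely the basis determined by this tree, proving the claim.

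The basis $B_0$ is adapted by (R2). If $\rho=b_1b_2\cdots$ is its concatenation, then also $\rho=g^k(b_1)g^k(b_2)\cdots$. Because $g$ fixes the directions in $V$, each junction that was an edge of $\G$ is unchanged. So the basis $g^k(B_0)$ is adapted, and its members are long when $k$ is large.
\end{proof}

\begin{lem}\label{L:overlap}
Let $B$ be a long adapted basis. Then $\iota(B^\pm)=V$, and exactly one pair of distinct loops $x,y\in B^\pm$ has $\iota(x)=\iota(y)$. One of $x,y$ is a proper initial segment of the other. In particular, each junction is an edge of $\G$, and no member of $B$ has equal ends.
\end{lem}

\begin{proof}
Let $R$ be the rose whose petals are the members of $B$, subdivided into $|B|$ edges. The natural map $R\to\Gamma$ sends edges to edges and is an isomorphism on $\pi_1$. As $|B|>N$, it is not an immersion, by (\ref{E:imm}). So $\iota$ is not injective on the $2r$-element set $B^\pm$. Its image contains the $(2r-1)$-element set $V$, and the first assertion follows.

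Suppose that neither of $x,y$ is an initial segment of the other. Fold their longest common initial segment in $R$. (If $y=\bar x$, this segment is less than half of $x$, because $x$ is reduced.) The folded graph $R'$ has at least $|B|/2>N$ edges, and $R'\to\Gamma$ is still an isomorphism on $\pi_1$. The $2r-1$ directions at the base vertex of $R'$ have distinct images. So do the three directions at the new trivalent vertex, since $x$ and $y$ are reduced and the folded segment is maximal. Thus $R'\to\Gamma$ is an immersion, contradicting (\ref{E:imm}).

Finally, junctions are edges of $\G$ by (R2), and $y\neq\bar x$ because $|x|\neq|y|$.
\end{proof}

Name the two loops so that $y=xy'$, and call $(x,y)$ the \emph{overlap} of $B$. The \emph{reduction} of $B$ is the basis $B'$ obtained by replacing $y$ with $y'$. Substituting $xy'$ for $y$ and $\bar y'\bar x$ for $\bar y$ in $b_1b_2\cdots$ keeps all the old junctions. Since $y$ or $\bar y$ is used, we obtain:
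\begin{equation}\label{E:red}
\text{$B'$ is adapted,\quad $|y|\leq|B'|<|B|$,\quad and $\{\tau(x),\iota(y')\}$ is a junction of $B'$.}
\end{equation}

\begin{cor}\label{C:cut}
Let $u$ be a long member of an adapted basis. Then some long adapted basis has overlap $(x,y)$ with $y\in\{u,\bar u\}$.
\end{cor}

\begin{proof}
Take a shortest adapted basis having $u$ as a member. It is long, and by (\ref{E:red}) its reduction does not have $u$ as a member.
\end{proof}

\section{Alternation Condition}\label{S:alt}

Let $B$ be a long adapted basis with overlap $(x,y)$. Orient its members, giving $x$ and $y$ their present orientations and the others arbitrary ones. Call the $r$ chosen loops \emph{positive} and their reverses \emph{negative}, and set
\[
S=\{\iota(b): b\text{ positive}\},\qquad T=\{\tau(b): b\text{ positive}\}.
\]
By Lemma \ref{L:overlap}, $V=S\sqcup T$, where $S$ has $r-1$ elements and $T$ has $r$ elements.

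\begin{prop}[Alternation Condition]\label{P:alt}
The set $S$ contains an edge of $\G$ if and only if $T$ does.
\end{prop}

\begin{proof}
Consider the sequence of signs of $b_1,b_2,\dots$. The junction $\{\tau(b_i),\iota(b_{i+1})\}$ lies in $S$ exactly when the sign changes from negative to positive, and in $T$ exactly when it changes from positive to negative. These two kinds of change alternate. If one of the sets contains an edge of $\G$, then that edge is a junction infinitely often. So the other set also contains a junction, which is an edge of $\G$ by Lemma \ref{L:overlap}.
\end{proof}

\section{The unachieved graphs}\label{S:main}

\begin{thm}\label{T:main}\leavevmode
\begin{description}
\item[A.] The star $\G_r$ is unachieved in rank $r$, for every $r\geq 3$.
\item[B.] The star $\G_3$, the cricket, and the bull are unachieved in rank $3$.
\end{description}
\end{thm}

\begin{proof}
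Suppose that $\G=\IW(\phi)$ is one of these graphs. By Proposition \ref{P:exist}, there is an adapted basis $B_1$ whose members are all long.

\smallskip
\noindent\textbf{The stars.} Form $S$ and $T$ from $B_1$. Each has at least two elements, so the one containing the center of the star contains an edge. The other contains no edge. This contradicts Proposition \ref{P:alt}, proving (A) and the first case of (B).

\smallskip
Now let $\G$ be the cricket or the bull. Consider any long adapted basis, with overlap $(x,y)$ and third member $z$, and put $q=\iota(x)=\iota(y)$. The five vertices of $\G$ are
\[
q,\quad \tau(x),\quad \tau(y),\quad \iota(z),\quad \tau(z).
\]
The two orientations of $z$ give $S=\{q,\iota(z)\}$ and $S=\{q,\tau(z)\}$. In each case one of $S,T$ contains two vertices of the triangle, so by Proposition \ref{P:alt} both contain an edge. Therefore:
\begin{equation}\label{E:path}
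\text{\emph{$\iota(z),q,\tau(z)$ is a path in $\G$, and each of its edges is disjoint from some edge of $\G$.}}
\end{equation}

\noindent\textbf{The cricket.} The only edges disjoint from another edge are $am$, $an$, and $bc$. By (\ref{E:path}), in every long adapted basis $q=a$ and the ends of $z$ are $m$ and $n$. So $B_1$ has a member $u$ with ends $m$ and $n$, while $\iota(y)=a$ for every overlap $(x,y)$. This contradicts Corollary \ref{C:cut}.

\smallskip
\noindent\textbf{The bull.} The edge $ab$ meets every edge, and the remaining edges form the path $m,a,c,b,n$. By (\ref{E:path}), every long adapted basis fits one of the following rows.
\[
\begin{array}{c|c|c}
q&\{\iota(z),\tau(z)\}&\{\tau(x),\tau(y)\}\\ \hline
a&\{m,c\}&\{b,n\}\\
c&\{a,b\}&\{m,n\}\\
b&\{c,n\}&\{a,m\}
\end{array}
\]
In each row one of $x,y,z$ has ends $a$ and $b$. Let $u$ be such a member of $B_1$. By Corollary \ref{C:cut}, some long adapted basis $B$ has overlap $(x,y)$ with $y\in\{u,\bar u\}$. By the symmetry of the bull we may assume $\iota(y)=a$ and $\tau(y)=b$. The first row then gives $\tau(x)=n$.

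By (\ref{E:red}), the reduction $B'$ is adapted, is long because $y$ is, and has $\{n,\iota(y')\}$ as a junction. By Lemma \ref{L:overlap}, this junction is an edge of $\G$. The only neighbor of $n$ is $b$, so
\[
\iota(y')=b=\tau(y)=\tau(y').
\]
Thus $B'$ has a member with equal ends, contradicting Lemma \ref{L:overlap}.
\end{proof}

\begin{rk}
The cricket has an analogue in every rank $r\geq3$: the graph obtained from $\G_r$ by adding an edge between two leaves $b,c$ is unachieved in rank $r$.

To see this, let $a$ be the center, and consider any long adapted basis. Whichever of $S,T$ contains $a$ contains an edge, so by Proposition \ref{P:alt} the other contains $b$ and $c$. Reversing a member other than $x,y$ moves exactly two vertices between $S$ and $T$, namely its ends. As $a$ must remain opposite both $b$ and $c$, none of these three vertices moves. So the $r-2$ members other than $x,y$ have their ends outside $\{a,b,c\}$, which leaves $a,b,c$ as the ends of $x$ and $y$. The basis of Proposition \ref{P:exist} therefore has a long member that is never the longer loop of an overlap, contradicting Corollary \ref{C:cut}.
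\end{rk}

\end{document}
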